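# Lambda-free logical frameworks at all orders: a proof of Adams's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams proved the basic metatheory of the lambda-free logical framework TF for specifications without equations, and for orderable specifications when both the specification and the context have order at most 2. He conjectured that orderability alone suffices. We prove this conjecture, for TF and for its Church-typed version. It follows from a stronger theorem that assumes neither a bound on the order nor a well-founded ordering of the declarations. We also determine when orderability can be weakened to mere well-formedness: always at order 1, but not at order 2.

## 1. Introduction

Aczel's Type Framework TF, developed by Adams [1], is a dependently typed logical framework whose objects are all β-normal and η-long. Its Church-typed version is called TF$_k$. An object theory is given by a *specification*, a set of constant declarations $c:(\Delta)T$ and equation declarations $(\Delta)(M=N:T)$. Section 2 recalls the definitions.

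The basic properties at issue are the following.

- **Equation Validity.** If $\Gamma\vdash M=N:T$, then $\Gamma\vdash M:T$ and $\Gamma\vdash N:T$.
- **Cut.** If $\Gamma,x:K,\Delta\vdash J$ and $\Gamma\Vdash F:K$, then $\Gamma,\Delta[F/x]\vdash J[F/x]$.
- **Functionality.** If $\Gamma,x:K,\Delta\vdash M:T$ and $\Gamma\Vdash F=G:K$, then $\Gamma,\Delta[F/x]\vdash M[F/x]=M[G/x]:T[F/x]$.
- **Context Conversion.** If $\Gamma,x:K,\Delta\vdash J$ and $\Gamma\Vdash K=K'$, then $\Gamma,x:K',\Delta\vdash J$.
- **Type Validity.** If $\Gamma\vdash M:T$, then $\Gamma\Vdash T\ \mathrm{kind}$.

A specification is *$n$-good* if Equation Validity holds in contexts of order at most $n$. It is *good* if Equation Validity holds in all contexts.

The *presupposition* of $c:(\Delta)T$ is $\Delta\Vdash T\ \mathrm{kind}$. The presuppositions of $(\Delta)(M=N:T)$ are this judgement, $\Delta\vdash M:T$ and $\Delta\vdash N:T$. A specification is *orderable* if it has a well-ordering in which the presuppositions of each declaration are derivable from the earlier declarations. We call it *well-formed* if they are derivable from the whole specification, so that circularity is allowed.

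### Previously known results

Adams proved the following [1, Theorems 3.7 and 3.8].

- A specification without equations is good.
- An orderable specification of order at most 2 is 2-good.
- An $n$-good specification satisfies Cut, Functionality and Context Conversion when $\Gamma,x:K,\Delta$ has order at most $n$.

He explained why his induction fails at order 3, and conjectured that every orderable specification is good [1, Conjecture B.2]. The restriction excludes important examples: as he notes, Martin-Löf type theory with W-types needs order 3, and UTT needs unbounded order.

To my knowledge the conjecture has remained open. Related results cover either higher order or declared equations. For canonical presentations of the Edinburgh framework, hereditary substitution preserves typing at all orders, but there are no declared equations [4, 8]. Bauer, Haselwarter and Lumsdaine [3] and Haselwarter and Bauer [6] prove instantiation and presupposition theorems for general type theories with equations. Their frameworks are second-order: metavariables take only terms as arguments.

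### New results

**Theorem 1.** *Every orderable specification in TF or TF$_k$, of finite or unbounded order, is good. It satisfies Cut, Functionality, Context Conversion and Type Validity in all contexts.*

For a set $\mathcal X$ of judgements, let $\mathcal X^+$ be $\mathcal X$ together with $\Gamma\vdash M:T$ and $\Gamma\vdash N:T$ for each equation $\Gamma\vdash M=N:T$ in $\mathcal X$. The *guarded* version of TF changes one rule: the premise set $\mathcal X$ of the congruence rule for variables becomes $\mathcal X^+$. In guarded TF$_k$, the premises that check kind labels are strengthened in the same way.

**Theorem 2.** *The following hold for both TF and TF$_k$.*

*(a) For every specification, well-formed or not, the guarded system satisfies Cut. It satisfies Functionality under the hypothesis $(\Gamma\Vdash F=G:K)^+$, and Context Conversion under the hypothesis $(\Gamma\Vdash K=K')^+$.*

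*(b) Suppose that all presuppositions of the declarations are derivable in the guarded system, using the whole specification. Then the guarded and ordinary systems derive the same judgements, and all five properties hold.*

**Theorem 3.**

*(a) Every well-formed specification of order at most 1 has all five properties, in contexts of all orders.*

*(b) There is a finite well-formed TF specification of order 2, with one equation, that is not 0-good and satisfies neither Cut nor Functionality.*

*(c) A well-formed TF specification is good if and only if it satisfies Cut.*

By part (b), orderability in Theorem 1 cannot be replaced by well-formedness, and the guard in Theorem 2 cannot be dropped. The "if" direction of (c) is a converse to Adams's Theorem 3.8. Section 8 removes the order restrictions from his embedding of TF in Martin-Löf's framework LF.

### Method

Instantiating a variable of low order can change the kind of a later variable of high order. This obstructs an induction on the order of the instantiated variable. We instead treat all variables at once, using a Kripke logical relation defined by recursion on arities. The soundness statement in Section 4 is chosen so that its proof needs no typing information about the declarations.

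The general tools are established ones. Kripke relations indexed by simple types were applied to a dependent framework by Harper and Pfenning [5]. For dependent partial equivalence relations, see [2]. Adding typing premises and later proving them redundant is also a known device [5, 6, 7].

## 2. The systems

### Syntax

An *arity* is a finite list $(\alpha_1,\dots,\alpha_n)$ of arities. The empty arity has order 0. Any other arity has order one more than the largest order of its entries. A *symbol* is a variable or a constant, and each symbol has an arity.

- An *object* is $z\vec F$, where $z$ is a symbol of arity $(\alpha_1,\dots,\alpha_n)$ and $F_i$ is an abstraction of arity $\alpha_i$.
- A *telescope*, or *context*, is $\Theta=x_1:K_1,\dots,x_n:K_n$. The variables are distinct, and $x_i$ and the kind $K_i$ have the same arity $\alpha_i$. The arity of $\Theta$ is $(\alpha_1,\dots,\alpha_n)$. We write $\Theta_{<i}$ for its first $i-1$ entries.
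- A *base kind* $T$ is $\mathrm{Type}$ or $\mathrm{El}(A)$, with $A$ an object. A *kind* is $(\Theta)T$, and has the arity of $\Theta$.
- An *abstraction* $F$ is $[\vec x]P$ in TF and $[\Theta_F]P$ in TF$_k$, with $P$ an object. We call $P$ its *body* and $\Theta_F$ its *label*. Its arity is the list of arities of its bound variables.

Abstractions and kinds of empty arity are identified with objects and base kinds. We work up to renaming of bound variables, and choose them fresh. Declarations have no free variables. The order of a declaration is the order of its telescope $\Delta$, and the order of a specification is the supremum of the orders of its declarations.

### Substitution

An *operator* is an abstraction or a symbol. A *substitution* $\sigma$ sends finitely many variables to operators of the same arity, and fixes all other symbols. It acts on labels, commutes with binders, and satisfies
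$$(z\vec F)\sigma=\sigma(z)\cdot(\vec F\sigma).$$
Here $z\cdot\vec H=z\vec H$ for a symbol $z$ and abstractions $\vec H$. For an abstraction $F$ with bound variables $\vec x$ and body $P$, and any operators $\vec h$, we put $F\cdot\vec h=P[\vec h/\vec x]$. The recursion is first on the largest order of a variable sent to an abstraction, and then on the expression.

This is the simultaneous form of Adams's instantiation, combined with renaming. We write $X[\vec h]$ when the variables are clear. For an entry $K_i$ of a telescope, $K_i[\vec h]$ uses only $h_1,\dots,h_{i-1}$. If $\vec x$ is fresh for $\sigma$, then
$$X[\vec x/\vec x]=X,\qquad (X\sigma)[\vec h/\vec x]=X(\sigma,\vec h/\vec x),\qquad (X[\vec F/\vec x])\sigma=(X\sigma)[\vec F\sigma/\vec x].\tag{S}$$
Indeed, view expressions as λ-terms, with labels in the case of TF$_k$. Then $X\sigma$ is the β-normal form of the ordinary substitution instance. So (S) follows from the laws of ordinary substitution and uniqueness of β-normal forms.

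### Judgements and rules

The primitive judgements are $\Gamma\ \mathrm{valid}$, $\Gamma\vdash M:T$ and $\Gamma\vdash M=N:T$. The notation $\Gamma\vdash J$ covers all three. Judgements written with $\Vdash$ are finite sets of primitive judgements, defined in the table. There $P,Q$ are the bodies of $F,G$, and $K_i,K_i'$ are the entries of $\Theta,\Theta'$.

| Defined judgement | Members |
|---|---|
| $\Gamma\Vdash(\Theta)\mathrm{Type}\ \mathrm{kind}$ | $\Gamma,\Theta\ \mathrm{valid}$ |
| $\Gamma\Vdash(\Theta)\mathrm{El}(A)\ \mathrm{kind}$ | $\Gamma,\Theta\vdash A:\mathrm{Type}$ |
| $\Gamma\Vdash\mathrm{Type}=\mathrm{Type}$ | $\Gamma\ \mathrm{valid}$ |
| $\Gamma\Vdash\mathrm{El}(A)=\mathrm{El}(B)$ | $\Gamma\vdash A=B:\mathrm{Type}$ |
| $\Gamma\Vdash\Theta=\Theta'$ | $\Gamma\ \mathrm{valid}$ and all $\Gamma,\Theta_{<i}\Vdash K_i=K_i'$ |
| $\Gamma\Vdash(\Theta)T=(\Theta')T'$ | $\Gamma\Vdash\Theta=\Theta'$ and $\Gamma,\Theta\Vdash T=T'$ |
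| $\Gamma\Vdash F:(\Theta)T$ | $\Gamma,\Theta\vdash P:T$ |
| $\Gamma\Vdash F=G:(\Theta)T$ | $\Gamma,\Theta\vdash P=Q:T$ |
| $\Gamma\Vdash\vec F::\Theta$ | $\Gamma\ \mathrm{valid}$ and all $\Gamma\Vdash F_i:K_i[\vec F]$ |
| $\Gamma\Vdash\vec F=\vec G::\Theta$ | $\Gamma\ \mathrm{valid}$ and all $\Gamma\Vdash F_i=G_i:K_i[\vec F]$ |

In the sixth row, the display in [1] omits $\Theta$ from the context. The example following that display shows that this is a misprint.

In TF$_k$, the seventh and eighth rows also contain the *label premises* $\Gamma\Vdash\Theta=\Theta_F$, and the eighth contains $\Gamma\Vdash\Theta=\Theta_G$ as well.

The rules for contexts are
$$\text{(emp)}\ \frac{}{\langle\rangle\ \mathrm{valid}}\qquad\text{(ctxt)}\ \frac{\Gamma\Vdash K\ \mathrm{kind}}{\Gamma,x:K\ \mathrm{valid}}.$$
For each $z:(\Delta)T$ in $\Gamma$ or in the specification, there are the rules
$$\text{(var), (const)}\ \frac{\Gamma\Vdash\vec F::\Delta}{\Gamma\vdash z\vec F:T[\vec F]}\qquad\text{(var-eq), (const-eq)}\ \frac{\Gamma\Vdash\vec F=\vec G::\Delta}{\Gamma\vdash z\vec F=z\vec G:T[\vec F]}.$$
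Each equation declaration $(\Delta)(M=N:T)$ gives the rule
$$\text{(eq)}\ \frac{\Gamma\Vdash\vec F::\Delta}{\Gamma\vdash M[\vec F]=N[\vec F]:T[\vec F]}.$$
The rule (ref) infers $M=M:T$ from $M:T$. The rules (sym) and (trans) are symmetry and transitivity at a fixed base kind. Given $A=B:\mathrm{Type}$, the rules (conv) and (conv-eq) change the kind of a typing or an equation, respectively, from $\mathrm{El}(A)$ to $\mathrm{El}(B)$. These five rules do not change the context.

In the **guarded system**, the premise of (var-eq) is $(\Gamma\Vdash\vec F=\vec G::\Delta)^+$. In guarded TF$_k$ we also replace every set of label premises by its $+$-closure, wherever it occurs in a defined judgement. Every guarded-derivable judgement is derivable in the ordinary system.

We shall use three inclusions that are immediate from the table:

- $(\Gamma\Vdash K=K')^+$ contains $\Gamma\Vdash K\ \mathrm{kind}$.
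- $(\Gamma\Vdash F=G:K)^+$ contains $\Gamma\Vdash F:K$ and $\Gamma\Vdash G:K$.
- $(\Gamma\Vdash\vec F=\vec G::\Theta)^+$ contains $\Gamma\Vdash\vec F::\Theta$.

The following facts hold for every specification in all these systems. Each is a direct induction on derivations, as in [1, Theorem 3.5], and the extra premises do not affect the induction.

**(B1)** A derivation of $\Gamma,\Psi\vdash J$ contains a derivation of $\Gamma\ \mathrm{valid}$. If $\Psi$ begins with $x:K$, it contains a derivation of $\Gamma\Vdash K\ \mathrm{kind}$.

**(B2)** Derivable judgements are well-scoped, and derivability is invariant under bijective renaming of variables.

**(B3)** Suppose $\Gamma,\Psi\vdash J$, the context $\Gamma'$ is valid and contains every entry of $\Gamma$, and the variables of $\Psi$ are fresh for $\Gamma'$. Then $\Gamma',\Psi\vdash J$.

## 3. The logical relation

Fix any specification. In Sections 3 and 4, derivability means guarded derivability.

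A *world* is a valid context $\Xi$. We write $\Xi'\supseteq\Xi$ if $\Xi'$ is a world containing every entry of $\Xi$. A *PER* is a symmetric and transitive relation.

Write $M\simeq_\Xi N:T$ if $(\Xi\vdash M=N:T)^+$ is derivable. For base kinds, write $T\simeq_\Xi T'$ if both are $\mathrm{Type}$, or if they are $\mathrm{El}(A)$ and $\mathrm{El}(A')$ with $A\simeq_\Xi A':\mathrm{Type}$. These relations are PERs, and they persist in larger worlds by (B3). If $T\simeq_\Xi T'$, the conversion rules show that $\simeq_\Xi$ is the same relation at $T$ and at $T'$.

We now define a relation $\approx$ on telescopes, kinds and abstractions, and a relation $\sim$ on operators. For $R\in\{\sim,\approx\}$, the notation
$$\vec h\mathrel{R_\Xi}\vec k::\Theta$$
means that $h_i\mathrel{R_\Xi}k_i:K_i[\vec h]$ for every entry $K_i$ of $\Theta$. Related expressions must have the same arity. In each clause below, $\Xi'$ ranges over all worlds $\Xi'\supseteq\Xi$.

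**(R1)** $\Theta\approx_\Xi\Theta'$ if, for every $i$, $\vec h\sim_{\Xi'}\vec k::\Theta_{<i}$ implies $K_i[\vec h]\approx_{\Xi'}K_i'[\vec k]$.

**(R2)** $(\Theta)T\approx_\Xi(\Theta')T'$ if $\Theta\approx_\Xi\Theta'$, and $\vec h\sim_{\Xi'}\vec k::\Theta$ implies $T[\vec h]\simeq_{\Xi'}T'[\vec k]$.

**(R3)** For operators, $f\sim_\Xi g:(\Theta)T$ if $\vec H\approx_{\Xi'}\vec H'::\Theta$ implies $f\cdot\vec H\simeq_{\Xi'}g\cdot\vec H':T[\vec H]$.

**(R4)** For abstractions, $F\approx_\Xi G:(\Theta)T$ if $\vec h\sim_{\Xi'}\vec k::\Theta$ implies $F\cdot\vec h\simeq_{\Xi'}G\cdot\vec k:T[\vec h]$. In TF$_k$ we also require $\Theta\approx_\Xi\Theta_F$ and $\Theta\approx_\Xi\Theta_G$.

Substitution preserves the arity of a kind, so this is a definition by recursion on the size of the arity, with (R1) taken first at each arity. All the relations persist in larger worlds. We omit the world when it is clear.

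Having two relations lets us test an abstraction on bare variables. This recovers its body exactly, including all labels inside it.

**Lemma 4.** *If $F\approx G:K$ then $F\sim G:K$, and likewise for sequences.*

*Proof.* By induction on the arity, every pair of test sequences in (R3) is a pair of test sequences in (R4). ∎

**Lemma 5.** *In every world:*

*(a) $\approx$ is a PER on telescopes and on kinds.*

*(b) Let $R\in\{\sim,\approx\}$. If $K\approx K'$, then $R$ at $K$ and $R$ at $K'$ are the same relation, and it is a PER. The same holds for sequences when $\Theta\approx\Theta'$.*

*Proof.* We use induction on the size of the arity, treating telescopes before kinds. The empty telescope is trivial.

*Telescopes.* Let $\Theta=(\Theta_0,x:L)\approx(\Theta_0',x:L')=\Theta'$, and work in any larger world. By induction, $R$ at $\Theta_0$ is a PER and coincides with $R$ at $\Theta_0'$.

Suppose $\vec h\mathrel R\vec k::\Theta_0$. By Lemma 4, all four ordered pairs formed from $\vec h$ and $\vec k$ are $\sim$-related. By (R1) and induction, the kinds
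$$L[\vec h],\quad L[\vec k],\quad L'[\vec h],\quad L'[\vec k]$$
are therefore pairwise $\approx$-related, and $R$ is the same PER at all four. Now $(\vec h,f)\mathrel R(\vec k,g)::\Theta$ means $\vec h\mathrel R\vec k::\Theta_0$ and $f\mathrel Rg:L[\vec h]$. This proves (b).

In (a), symmetry follows from $L'[\vec h]\approx L[\vec k]$. If also $\Theta'\approx(\Theta_0'',x:L'')$, transitivity follows from $L[\vec h]\approx L'[\vec h]\approx L''[\vec k]$.

*Kinds.* Let $(\Theta)T\approx(\Theta')T'$. By the telescope case, $\Theta$ and $\Theta'$ have the same PERs of test sequences. For a related pair $\vec h,\vec k$, the base kinds $T[\vec h]$, $T[\vec k]$, $T'[\vec h]$, $T'[\vec k]$ are pairwise $\simeq$-related. Part (a) follows as above.

It also follows that (R3) and (R4) impose the same tests at the two kinds. The label conditions agree by (a) for telescopes. For symmetry in (b), test on $(\vec k,\vec h)$. For transitivity, if $f\mathrel Rg\mathrel Re$, use $f\cdot\vec h\simeq g\cdot\vec h\simeq e\cdot\vec k:T[\vec h]$. ∎

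The next lemma passes from the relations back to derivability, and shows that symbols are related to themselves.

**Lemma 6.** *Let $\Xi$ be a world.*

*(a) Let $\Theta\approx_\Xi\Theta'$, with common variables $\vec x$ fresh for $\Xi$. Then $\Xi,\Theta$ is a world, $\vec x\sim_{\Xi,\Theta}\vec x::\Theta$, and $(\Xi\Vdash\Theta=\Theta')^+$ is derivable.*

*(b) If $\Theta\approx_\Xi\Theta$ and $\vec H\approx_\Xi\vec H'::\Theta$, then $(\Xi\Vdash\vec H=\vec H'::\Theta)^+$ and $\Xi\Vdash\vec H'::\Theta$ are derivable.*

*(c) If $K\approx_\Xi K'$, then $(\Xi\Vdash K=K')^+$ is derivable.*

*(d) If $K\approx_\Xi K$ and $F\approx_\Xi G:K$, then $(\Xi\Vdash F=G:K)^+$ is derivable.*

*(e) If $K\approx_\Xi K$, and $z:K$ belongs to $\Xi$ or to the specification, then $z\sim_\Xi z:K$.*

*Proof.* We use induction on the size of the arity, for all worlds at once. At each arity we prove the parts in the order listed.

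(a) The empty case is trivial. Let $\Theta=\Theta_0,x:L$ and $\Theta'=\Theta_0',x:L'$. By induction, $\Xi,\Theta_0$ is a world in which the variables of $\Theta_0$ are related to themselves. Testing (R1) on them gives $L\approx L'$ in that world. By (c) at the smaller arity, $(\Xi,\Theta_0\Vdash L=L')^+$ is derivable. Hence $\Xi,\Theta$ is valid by (ctxt). In this world $L\approx L$ by Lemma 5, so (e) at the smaller arity gives $x\sim x:L$.

(b) By (R1) and Lemmas 4 and 5, $K_i[\vec H]\approx K_i[\vec H]$ for each $i$. Apply (d) to each component. For the second assertion, apply the first to $\vec H'\approx\vec H::\Theta$, which holds by Lemma 5.

(c) Let $K=(\Theta)T$ and $K'=(\Theta')T'$. Part (a) gives $(\Xi\Vdash\Theta=\Theta')^+$. Testing (R2) on $\vec x\sim\vec x$ gives $T\simeq T'$ in $\Xi,\Theta$.

(d) Test (R4) on $\vec x\sim\vec x$ in $\Xi,\Theta$. By (S), $F\cdot\vec x$ and $G\cdot\vec x$ are the bodies of $F$ and $G$. In TF$_k$, part (a) turns the label conditions of (R4) into the guarded label premises.

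(e) Let $K=(\Theta)T$ and $\vec H\approx_{\Xi'}\vec H'::\Theta$. Part (b) supplies all premises of the typing and congruence rules for $z$, including the guard. So in $\Xi'$ we derive
$$z\vec H:T[\vec H],\qquad z\vec H':T[\vec H'],\qquad z\vec H=z\vec H':T[\vec H].$$
By Lemma 4 and (R2), $T[\vec H]\simeq T[\vec H']$. Conversion gives $z\vec H':T[\vec H]$, as required. ∎

## 4. Soundness for arbitrary specifications

We regard a sequence of operators indexed by the variables of $\Gamma$ as a substitution. By (S),
$$(\sigma,\vec h)\sim(\tau,\vec k)::\Gamma,\Theta\quad\Longleftrightarrow\quad\sigma\sim\tau::\Gamma\ \text{ and }\ \vec h\sim\vec k::\Theta\sigma.\tag{E}$$

**Definition.** A derivable primitive judgement with context $\Gamma$ is *sound* if $\Gamma\approx_{\langle\rangle}\Gamma$ and, for every world $\Xi$ and all $\sigma\sim_\Xi\tau::\Gamma$:

- if the judgement is $\Gamma\vdash M:T$, then $\Xi\vdash M\sigma:T\sigma$ and $\Xi\vdash M\sigma=M\tau:T\sigma$;
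- if the judgement is $\Gamma\vdash M=N:T$, then $\Xi\vdash M\sigma=N\sigma:T\sigma$.

A set of judgements is sound if all its members are sound.

The definition does not require $T\sigma$ and $T\tau$ to be related, and the clause for equations uses only one substitution. These two choices are what allow arbitrary specifications.

We use three observations without further comment.

- If a judgement with context $\Gamma,\Psi$ is sound, then $\Gamma\ \mathrm{valid}$ is sound.
- In that case, $\sigma\sim\tau::\Gamma$ implies $\sigma\sim\sigma$ and $\tau\sim\tau$, by Lemma 5.
- If $\Gamma\vdash M:T$ is sound, then so is $(\Gamma\vdash M=M:T)^+$, by (ref). The same holds for abstractions and sequences.

**Lemma 7.** *Let $\sigma\sim_\Xi\tau::\Gamma$. Relations below are taken in $\Xi$ unless stated otherwise.*

*(a) If $(\Gamma\vdash M=N:T)^+$ is sound and $T\sigma\simeq T\tau$, then $M\sigma\simeq N\tau:T\sigma$.*

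*(b) If $\Gamma,\Theta\ \mathrm{valid}$ is sound, then $\Theta\sigma\approx\Theta\tau$. If the variables $\vec x$ of $\Theta$ are fresh for $\Xi,\sigma,\tau$, then $\Xi,\Theta\sigma$ is a world in which $(\sigma,\vec x)\sim(\tau,\vec x)::\Gamma,\Theta$.*

*(c) If $\Gamma\Vdash K\ \mathrm{kind}$ is sound, then $K\sigma\approx K\tau$. If $(\Gamma\Vdash K=K')^+$ is sound, then $K\sigma\approx K'\tau$, and likewise for telescopes.*

*(d) If $\Gamma\Vdash\vec F::\Delta$ is sound, then $\Xi\Vdash\vec F\sigma::\Delta\sigma$ and $\Xi\Vdash\vec F\sigma=\vec F\tau::\Delta\sigma$ are derivable. If $\Gamma\Vdash\vec F=\vec G::\Delta$ is sound, then $\Xi\Vdash\vec F\sigma=\vec G\sigma::\Delta\sigma$ is derivable.*

*(e) If $(\Gamma\Vdash F=G:K)^+$ is sound and $K\sigma\approx K\tau$, then $F\sigma\approx G\tau:K\sigma$.*

*(f) If $(\Gamma\Vdash\vec F=\vec G::\Delta)^+$ is sound and $\Delta\sigma\approx\Delta\tau$, then $\vec F\sigma\approx\vec G\tau::\Delta\sigma$.*

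Note that (d) makes no assumption about $\Delta$ itself.

*Proof.* (a) Soundness gives $M\sigma:T\sigma$ and $M\sigma=N\sigma=N\tau:T\sigma$. Applied to $\tau\sim\tau$, it gives $N\tau:T\tau$. Convert this last typing to $T\sigma$.

(b) Let $\vec h\sim\vec k::\Theta_{<i}\sigma$ in a larger world. By (E) and $\Gamma,\Theta\approx\Gamma,\Theta$, we have $K_i(\sigma,\vec h)\approx K_i(\tau,\vec k)$. By (S), this is the condition (R1) for $\Theta\sigma\approx\Theta\tau$. The second assertion follows from Lemma 6(a) and (E).

(c) Let $K=(\Theta)T$. For the first assertion, (b) gives $\Theta\sigma\approx\Theta\tau$. The remaining condition in (R2) is trivial if $T=\mathrm{Type}$. If $T=\mathrm{El}(A)$, let $\vec h\sim\vec k::\Theta\sigma$ in a larger world. Apply (a) to $(\Gamma,\Theta\vdash A=A:\mathrm{Type})^+$ and $(\sigma,\vec h)\sim(\tau,\vec k)$.

We prove the assertions about equalities by induction on the size of the arity, for all $\Gamma,\Xi,\sigma,\tau$. For telescopes, let $\vec h\sim\vec k::\Theta_{<i}\sigma$. Apply the induction hypothesis to $(\Gamma,\Theta_{<i}\Vdash K_i=K_i')^+$ and $(\sigma,\vec h)\sim(\tau,\vec k)$. For kinds, use the telescope case. If the final base kinds are $\mathrm{El}(A)$ and $\mathrm{El}(A')$, also apply (a) to $(\Gamma,\Theta\vdash A=A':\mathrm{Type})^+$.

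(d) By (S), it suffices to treat one component $\Gamma\Vdash F:(\Theta)T$ or $\Gamma\Vdash F=G:(\Theta)T$. The judgement about its bodies is sound and has context $\Gamma,\Theta$. By (b), we can apply its soundness to $(\sigma,\vec x)\sim(\tau,\vec x)$ in the world $\Xi,\Theta\sigma$. This gives exactly the required judgements about the bodies.

In TF$_k$, the guarded label premises are sound. By (c), $\Theta\sigma$ is therefore related to $\Theta_F\sigma$ and $\Theta_F\tau$, and also to $\Theta_G\sigma$ when $G$ is present. Lemma 6(a) gives the required label premises.

(e) Let $K=(\Theta)T$, and let $P,Q$ be the bodies of $F,G$. Take $\vec h\sim\vec k::\Theta\sigma$ in a larger world. From $K\sigma\approx K\tau$ we get $T(\sigma,\vec h)\simeq T(\tau,\vec k)$. Then (E) and (a) give
$$P(\sigma,\vec h)\simeq Q(\tau,\vec k):T(\sigma,\vec h),$$
which is the test in (R4). The label conditions follow from (c).

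(f) Let $K_i$ be the entries of $\Delta$. We prove by induction on $i$ that both $F_i\sigma\approx F_i\tau$ and $F_i\sigma\approx G_i\tau$ hold at $(K_i\sigma)[\vec F\sigma]$. The induction hypothesis, Lemma 4 and $\Delta\sigma\approx\Delta\tau$ give
$$(K_i[\vec F])\sigma=(K_i\sigma)[\vec F\sigma]\approx(K_i\tau)[\vec F\tau]=(K_i[\vec F])\tau.$$
Now apply (e) at the kind $K_i[\vec F]$, to $F_i=F_i$ and to $F_i=G_i$. ∎

**Proposition 8.** *For every specification, every guarded-derivable judgement is sound.*

*Proof.* We use induction on the derivation. The case (emp) is trivial. For (ctxt), the premise gives $\Gamma\approx\Gamma$, and Lemma 7(c) gives the last condition of (R1) for $\Gamma,x:K$.

Every other rule has a premise with the same context $\Gamma$ as its conclusion, so $\Gamma\approx\Gamma$. Fix $\sigma\sim_\Xi\tau::\Gamma$.

*Cases (ref), (sym), (trans), (conv), (conv-eq).* Apply the same rule in $\Xi$ to the substituted premises. In the case (conv), also apply (conv-eq) to $M\sigma=M\tau$.

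*Cases (const), (const-eq), (eq).* The declaration has no free variables, so $\sigma$ does not change it. Lemma 7(d) supplies the premises of the same rule in $\Xi$, and (S) identifies its conclusion with the required one. In the case (const), Lemma 7(d) also gives $\Xi\Vdash\vec F\sigma=\vec F\tau::\Delta$, to which we apply (const-eq).

*Case (var).* Let $x:(\Delta)T$ be the entry of $\Gamma$ that is used. From $\Gamma\approx\Gamma$ and (B2) we get $\Delta\sigma\approx\Delta\tau$. Lemma 7(f) gives $\vec F\sigma\approx\vec F\tau::\Delta\sigma$. Since $\sigma(x)\sim\tau(x):(\Delta\sigma)T\sigma$, clause (R3) yields
$$(x\vec F)\sigma\simeq(x\vec F)\tau:(T[\vec F])\sigma.$$

*Case (var-eq).* Because of the guard, the induction hypothesis says that $(\Gamma\Vdash\vec F=\vec G::\Delta)^+$ is sound. Lemma 7(f), applied to $\sigma\sim\sigma$, gives $\vec F\sigma\approx\vec G\sigma::\Delta\sigma$. Clause (R3) for $\sigma(x)\sim\sigma(x)$ yields $(x\vec F)\sigma\simeq(x\vec G)\sigma:(T[\vec F])\sigma$. ∎

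## 5. Proofs of Theorems 2, 1 and 3(a)

Let $\Gamma$ be valid in the guarded system. By Proposition 8 and Lemma 6(a) in the empty world, the identity substitution satisfies
$$\mathrm{id}\sim_\Gamma\mathrm{id}::\Gamma.\tag{I}$$

**Proof of Theorem 2(a).** Suppose that $\Gamma,x:K,\Delta\vdash J$ and $(\Gamma\Vdash F=G:K)^+$ are derivable. For Cut, take $G=F$. By (I) and Lemma 7(c),(e), we have $F\approx_\Gamma G:K$. By Lemma 4,
$$(\mathrm{id},F)\sim_\Gamma(\mathrm{id},G)::\Gamma,x:K.$$
Lemma 7(b) shows that $\Gamma,\Delta[F/x]$ is a world, and that in it these substitutions extend by the identity on $\Delta$. Soundness of $\Gamma,x:K,\Delta\vdash J$ at the extended substitutions gives Cut and Functionality.

Now suppose that $(\Gamma\Vdash K=K')^+$ is derivable. By (I) and Lemma 7(c), $K\approx_\Gamma K'$. By Lemmas 5 and 6(c),(e), the context $\Gamma,x:K'$ is a world in which $x\sim x:K'$. By Lemma 5(b), also $x\sim x:K$ there. Thus $\mathrm{id}\sim\mathrm{id}::\Gamma,x:K$ holds in the world $\Gamma,x:K'$. Extend over $\Delta$ by Lemma 7(b). Soundness then gives $\Gamma,x:K',\Delta\vdash J$. ∎

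**Proof of Theorem 2(b).** First let $\Gamma$ be valid, and let $z:K$ belong to $\Gamma$ or to the specification. Then $K\approx_\Gamma K$. For a variable this follows from $\Gamma\approx\Gamma$ and (I). For a constant it follows from its presupposition, Proposition 8 and Lemma 7(c).

We prove Equation Validity for the guarded system by induction on derivations. The cases (ref), (sym), (trans) and (conv-eq) are immediate.

For (var-eq) and (const-eq), let the head be $z:(\Delta)T$. By the induction hypothesis, $(\Gamma\Vdash\vec F=\vec G::\Delta)^+$ is derivable, and hence sound. By (I) and Lemma 7(f), $\vec F\approx_\Gamma\vec G::\Delta$. Lemma 6(e) gives $z\vec F\simeq_\Gamma z\vec G:T[\vec F]$, which includes both required typings.

For (eq), the presuppositions $\Delta\vdash M:T$ and $\Delta\vdash N:T$ are sound. In particular $\Delta\approx\Delta$. Lemmas 7(f) and 4 give $\vec F\sim_\Gamma\vec F::\Delta$. Soundness of the two presuppositions at this substitution gives the required typings.

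This proves Equation Validity. Hence $\mathcal X^+$ is guarded-derivable whenever $\mathcal X$ is. Every ordinary rule is therefore admissible in the guarded system, and the two systems derive the same judgements. Cut, Functionality and Context Conversion now follow from part (a).

For Type Validity, consider the last rule in a derivation of $\Gamma\vdash M:T$. If it is (conv), use Equation Validity. Otherwise $M=z\vec F$, with $z:(\Delta)S$ and $T=S[\vec F]$. As above, $\vec F\sim_\Gamma\vec F::\Delta$. So (R2) gives $S[\vec F]\simeq_\Gamma S[\vec F]$. ∎

**Proof of Theorem 1.** Let $\prec$ witness the orderability of $\mathcal T$, and let $\mathcal T_\delta$ be the set of declarations preceding $\delta$. We show by $\prec$-induction that the presuppositions of $\delta$ are guarded-derivable from $\mathcal T_\delta$.

By the induction hypothesis, $\mathcal T_\delta$ satisfies the hypothesis of Theorem 2(b). So its ordinary and guarded systems agree. The presuppositions of $\delta$ are derivable in the ordinary system by orderability, and hence in the guarded one.

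Thus $\mathcal T$ itself satisfies the hypothesis of Theorem 2(b). ∎

**Proof of Theorem 3(a).** Consider an ordinary derivation of a presupposition. Every variable in the context of its conclusion has a base kind. Every declaration has order at most 1, so this property passes from the conclusion of each rule to its premises. Hence each use of (var-eq), and each set of label premises, requires only the validity of a context. The derivation is therefore already guarded, and Theorem 2(b) applies. ∎

Theorem 2(b) covers specifications that are not orderable. For example, take $a:\mathrm{El}(Q[a])$ and $Q:(x:\mathrm{El}(Q[a]))\mathrm{Type}$, where brackets after a symbol enclose its arguments. Two uses of (const) give $\vdash Q[a]:\mathrm{Type}$. So this specification is well-formed and has order 1, but neither declaration can come first.

## 6. Cut characterises goodness

**Proof of Theorem 3(c).** A good specification satisfies Cut by [1, Theorem 3.8], stated in Section 1.

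Conversely, suppose that a well-formed TF specification satisfies Cut. Read Sections 3 and 4 with ordinary derivability in place of guarded derivability. Lemmas 4–7 remain true, since their proofs use only (B1)–(B3) and closure under the guarded rules. In Proposition 8, only the case (var-eq) needs a new argument. It suffices to prove the following claim.

> If $\Gamma\vdash J$ is derivable, $\Gamma\approx_{\langle\rangle}\Gamma$ and $\sigma\sim_\Xi\sigma::\Gamma$, then $\Xi\vdash J\sigma$ is derivable.

Put $F^\eta=F$ for an abstraction, and let $z^\eta=[\vec x]\,z\vec x^{\,\eta}$ be the η-long form of a symbol. In TF we have $z^\eta\cdot\vec H=z\vec H$ [1, Lemma 3.4(2)]. By induction on $X$, it follows that $X\rho^\eta=X\rho$ for every substitution $\rho$.

Next, $f\sim g:K$ implies $f^\eta\approx g^\eta:K$, by induction on the arity of $K=(\Theta)T$. Indeed, $\vec h\sim\vec k::\Theta$ implies $\vec h^\eta\approx\vec k^\eta::\Theta$ by induction. So (R3) gives $f\cdot\vec h^\eta\simeq g\cdot\vec k^\eta:T[\vec h]$. These two objects are $f^\eta\cdot\vec h$ and $g^\eta\cdot\vec k$.

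Thus $\sigma^\eta\approx_\Xi\sigma^\eta::\Gamma$, and Lemma 6(b) gives $\Xi\Vdash\sigma^\eta::\Gamma$. Rename the variables of $\Gamma$ away from $\Xi$, and weaken to $\Xi,\Gamma\vdash J$ by (B3). Applying Cut to these variables from left to right gives $\Xi\vdash J\sigma^\eta$. Since $J\sigma^\eta=J\sigma$, this proves the claim.

So Proposition 8 holds for ordinary derivability. The presuppositions are ordinarily derivable by well-formedness. The proof of Equation Validity in Theorem 2(b) now applies unchanged to the ordinary system. ∎

## 7. A counterexample of order 2

**Proof of Theorem 3(b).** We work in ordinary TF. In this section, brackets after a symbol enclose its arguments.

Let $U=(u:\mathrm{Type})\mathrm{Type}$. For a variable $X$ of this arity, put $\hat X=[u]X[u]$. Substituting an abstraction $F$ for $X$ turns $\hat X$ into $F$. Use the abbreviations
$$M(F)=m[F,w[F]],\qquad N(F)=n[F,w[F]].$$
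The specification consists of the five constants
$$\begin{aligned}
o&:\mathrm{Type},\\
\Pi&:(a:\mathrm{Type},\ b:(y:\mathrm{El}(a))\mathrm{Type})\,\mathrm{Type},\\
w&:(X:U)\,\mathrm{El}(X[M(\hat X)]),\\
m,\ n&:(X:U,\ z:\mathrm{El}(X[N(\hat X)]))\,\mathrm{Type},
\end{aligned}$$
and the equation
$$(X:U)\,(M(\hat X)=N(\hat X):\mathrm{Type}).$$
It has order 2.

*The specification is well-formed.* The presuppositions of $o$ and $\Pi$ are immediate. The context $X:U$ is valid, and in it $\hat X:U$ is derivable. In this context we derive, in turn:

1. $M(\hat X)=N(\hat X):\mathrm{Type}$, by (eq).
2. $X[M(\hat X)]=X[N(\hat X)]:\mathrm{Type}$, by the unguarded rule (var-eq).
3. $w[\hat X]:\mathrm{El}(X[N(\hat X)])$, by (const), step 2 and (conv).
4. $M(\hat X):\mathrm{Type}$ and $N(\hat X):\mathrm{Type}$, by (const).
5. $X[M(\hat X)]:\mathrm{Type}$ and $X[N(\hat X)]:\mathrm{Type}$, by (var).

Steps 4 and 5, with (ctxt), give all the remaining presuppositions.

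*An equation whose sides have no kind.* Put
$$P=[u]\Pi[u,[y]o],\quad M_0=M(P),\quad N_0=N(P),\quad A=\Pi[M_0,[y]o],\quad B=\Pi[N_0,[y]o].$$
Since $\Vdash P:U$, the rule (eq) gives $\vdash M_0=N_0:\mathrm{Type}$. We show that neither side has a kind in any context.

By induction on derivations, the two sides of any derivable equation become identical when every $n$ is replaced by $m$. Each of $A$ and $B$ has just one occurrence of $m$ or $n$. So an object derivably equal to $A$ or $B$ is itself $A$ or $B$.

Call the following judgements *bad*, for any $\Gamma$ and $T$:

- (i) $\Gamma\vdash M_0:T$ and $\Gamma\vdash N_0:T$;
- (ii) $\Gamma\vdash w[P]:\mathrm{El}(B)$;
- (iii) $\Gamma\vdash A=B:T$ and $\Gamma\vdash B=A:T$.

We show that every derivation of a bad judgement properly contains another such derivation.

For (i), the last rule is (conv) or (const). The first has a premise of form (i), and the second has the premise (ii).

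For (ii), the last rule cannot be (const), which gives the kind $\mathrm{El}(A)$. So it is (conv), with premises $w[P]:\mathrm{El}(C)$ and $C=B:\mathrm{Type}$. Either $C$ is $B$ and the first premise is bad, or $C$ is $A$ and the second is bad.

For (iii), the last rule is not (ref), since $A$ and $B$ differ. It is not (var-eq) or (eq), since their head is $\Pi$. The rules (sym) and (conv-eq) have a bad premise. In (trans), the middle object is $A$ or $B$, so one premise is bad. Finally, (const-eq) has one of the premises
$$\Gamma,y:\mathrm{El}(M_0)\vdash o=o:\mathrm{Type},\qquad\Gamma,y:\mathrm{El}(N_0)\vdash o=o:\mathrm{Type}.$$
By (B1), the derivation of that premise contains a derivation of form (i).

Derivations are finite, so no bad judgement is derivable. Hence Equation Validity fails in the empty context.

Cut fails because $X:U\vdash M(\hat X):\mathrm{Type}$ is derivable and its instance at $P$ is not. Functionality fails for $X:U,\ y:\mathrm{El}(M(\hat X))\vdash o:\mathrm{Type}$ and $\Vdash P=P:U$, since its conclusion would have the invalid context $y:\mathrm{El}(M_0)$. ∎

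The example is minimal in two respects. Its order cannot be lowered, by Theorem 3(a). It needs at least one equation, by [1, Theorem 3.7].

## 8. The embedding in LF

Adams defines three translations. The map $\mathrm{NF}$ from LF to TF takes β-normal η-long forms. The map $\mathcal L$ from TF to TF$_k$ inserts labels. The map $\mathrm{lift}$ reads an expression of TF$_k$ as an expression of LF. For an LF specification $\mathcal S$ and $\mathcal T=\mathrm{NF}(\mathcal S)$, he proves the following conditional results.

1. If $\mathcal T$ is $n$-good, then $\mathrm{NF}$ preserves derivability for contexts of order at most $n$ [1, Theorem 5.4(4)].
2. If $\mathcal T$ is orderable, $n$-good and of order at most $n$, then $\mathcal L$ preserves derivability for contexts of order at most $n$ [1, Theorem 4.7]. The map $\mathrm{lift}$ always preserves derivability [1, Theorem 5.2]. In each case the specification is translated too.
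3. If $\mathcal T$ is orderable and $n$-good, then the round trips through the three translations fix well-typed expressions. They do so literally in TF, and up to derivable equality in LF and TF$_k$ [1, Theorem 5.5].
4. Suppose that $\mathcal T$ is orderable and $n$-good, and that $\mathcal S$ declares no equation of kind $\mathrm{Type}$. Let $c:(\Theta)\mathrm{Type}$ be declared, and let $\Gamma$ have order at most $n$. Then, in LF, $\Gamma\vdash c\vec A=c\vec B:\mathrm{Type}$ implies $\Gamma\Vdash\vec A=\vec B::\Theta$ [1, Theorem 5.6].

Define orderability of an LF specification as in Section 1, using derivability in LF, with equations stated at base kinds.

**Corollary 9.** *If $\mathcal S$ is an orderable LF specification of any order, then $\mathrm{NF}(\mathcal S)$ is orderable and good. The conclusions of 1–4 hold in all contexts.*

*Proof.* We use induction along the ordering of $\mathcal S$. Suppose the translations of the declarations before $\delta$ form an orderable specification. That specification is good by Theorem 1. So result 1 translates the LF derivations of the presuppositions of $\delta$ into TF derivations from the earlier declarations. Thus $\mathcal T$ is orderable, and it is good by Theorem 1.

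It remains to remove the bound on the order of $\mathcal T$ in result 2. For each declaration, fix derivations of its presuppositions from earlier declarations. The resulting dependency relation is well-founded and finitely branching. By König's lemma, the declarations used in any given derivation lie in a finite subspecification closed under dependency. This subspecification is orderable and has finite order. Apply Theorem 1 and result 2 to it, with $n$ sufficiently large. ∎

## References

1. R. Adams, *Lambda-free logical frameworks*, arXiv:0804.1879, 2008.
2. A. Abel, J. Öhman and A. Vezzosi, *Decidability of conversion for type theory in type theory*, Proc. ACM Program. Lang. 2 (POPL), 2018.
3. A. Bauer, P. G. Haselwarter and P. L. Lumsdaine, *A general definition of dependent type theories*, arXiv:2009.05539, 2020.
4. R. Harper and D. R. Licata, *Mechanizing metatheory in a logical framework*, J. Funct. Programming 17, 2007.
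5. R. Harper and F. Pfenning, *On equivalence and canonical forms in the LF type theory*, ACM Trans. Comput. Logic 6, 2005.
6. P. G. Haselwarter and A. Bauer, *Finitary type theories with and without contexts*, arXiv:2112.00539, 2021.
7. S. Stucki and P. G. Giarrusso, *A theory of higher-order subtyping with type intervals (extended version)*, arXiv:2107.01883, 2021.
8. K. Watkins, I. Cervesato, F. Pfenning and D. Walker, *A concurrent logical framework I: Judgments and properties*, Technical Report CMU-CS-02-101, Carnegie Mellon University, 2002.
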